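\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mcf}[1]{\mathcal{#1}}
\newcommand{\idc}[1]{1\left\{#1\right\}}
\newcommand{\defn}{\triangleq}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\markov}{\mathrel{-\!\!\circ\!\!-}}
\newcommand{\CTA}{\mcf{C}_{\mathrm{TA}}(p_{Y|X},p_{Z|X})}

\newtheorem{theorem}{Theorem}
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\begin{document}
\title{Secret key authentication capacity region: an elementary proof for the typical authentication rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
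\maketitle

\begin{abstract}
A source and a destination share a secret key and communicate over a noisy channel. An adversary, listening through a second noisy channel, may overwrite what the destination receives. Graves, Perazzone, Yu, and Blum determined which triples of message rate, typical authentication rate, and key consumption rate are achievable in this setting. This paper gives a short, self-contained proof of their theorem, including the bounds on the auxiliary alphabets.

The converse needs one attack and one application of the data processing inequality, in place of the theory of information stabilizing random variables. The direct part sends a polynomial authentication tag over a superposition code. It uses only the inequalities of Markov and Chebyshev and a count of the roots of a polynomial, and it invokes no secrecy coding theorem.
\end{abstract}

\section{Introduction}

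A receiver that wants to detect forgeries must reject most of the sequences it could observe, and the sequences it accepts must be hard to guess. The first requirement uses up channel capacity and the second uses up secret key. Graves, Perazzone, Yu, and Blum~\cite{GPYB} found the exact trade-off when security is measured by the \emph{typical authentication rate}, which is the exponent of the forgery probability after an event of vanishing probability has been discarded. Our goal is to prove their theorem by elementary means.

The information theory of keyed authentication goes back to Simmons~\cite{Simmons}, whose channels are noiseless. Maurer~\cite{Maurer} later derived Simmons' bounds, and generalizations of them, by viewing the receiver as a hypothesis tester. Lai, El Gamal, and Poor~\cite{Lai} showed that noise at the adversary lets the key be used more efficiently. Gungor and Koksal~\cite{GK} and Perazzone et al.~\cite{PartI} studied keys of positive rate when no event is discarded. Hash functions have been combined with wiretap codes by Chen et al.~\cite{CJQ,Chen}, in order to authenticate many messages with one key.

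The only proof of the capacity theorem known to us is that of~\cite{GPYB}. Its direct part starts from the strong secrecy theorem for the broadcast channel with confidential communications~\cite[Theorem~17.13]{CK}. It composes the resulting code with a random family of injections, controls that family by Chernoff bounds, and finishes with Fourier--Motzkin elimination. Its converse analyzes two attacks, each through the information stabilization theorem of Graves and Wong~\cite{GW}.

None of these tools is needed here, because of three observations.
\begin{itemize}
\item A test may simply reject on the discarded event. Maurer's argument therefore applies to the typical authentication rate, and a single attack gives both of the required bounds.
\item An exponent is unchanged by a factor of $2^{o(n)}$. It therefore suffices to hide part of the key up to a likelihood ratio of $2^{o(n)}$, which follows from a first moment calculation.
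\item A polynomial tag does the work of the random injections, with a security bound that holds for all forgeries at once.
\end{itemize}
The closing step of the converse, which passes to single letters, is the standard one of Csisz\'ar and K\"orner~\cite{CK78} and is also used in~\cite{GPYB}. We include it in full.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:back} describes the earlier ideas on which we build. The results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:ex}. The appendices contain the proofs.

\subsection{Notation}

Random variables (RVs) are uppercase, their values are lowercase, and their alphabets, all finite, are calligraphic. Boldface denotes sequences of length $n$ and product distributions, so that $\mbf{p}_{Y|X}(\mbf{y}|\mbf{x})=\prod_{i=1}^n p_{Y|X}(y_i|x_i)$. We write $Y_i^j$ for $(Y_i,\dots,Y_j)$, and $A\markov B\markov C$ for a Markov chain. Expectation, entropy, mutual information, and relative entropy are $\EE$, $\HH$, $\II$, and $\DD$. Logarithms are to base $2$. The indicator of an event is $\idc{\cdot}$.

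\section{Model}\label{sec:model}

We use the model and the names of~\cite{GPYB}. Alice holds a message $M$, uniform on $\mcf{M}$. She and Bob hold a key $K$, uniform on $\mcf{K}$ and independent of $M$. A \emph{code} $(f,\varphi)$ of blocklength $n$ consists of a stochastic encoder $f(\mbf{x}|m,k)$ and a stochastic decoder $\varphi(\cdot|\mbf{y},k)$. The decoder outputs either a message or the rejection symbol $\mbf{!}$.

Alice's sequence $\mbf{X}$ reaches Bob as $\mbf{Y}$ through $\mbf{p}_{Y|X}$, and reaches the adversary Gr\'ima as $\mbf{Z}$ through $\mbf{p}_{Z|X}$. Gr\'ima may replace $\mbf{Y}$ by a sequence drawn from any conditional distribution $\psi(\mbf{y}|\mbf{z})$, which we call an \emph{attack}. The definitions below involve only the two marginal channels, so we may take $\mbf{Y}$ and $\mbf{Z}$ to be conditionally independent given $\mbf{X}$.

\subsection{Operational Definitions}

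Given $(\mbf{z},m,k)$, the probability that attack $\psi$ makes Bob accept a false message is
\[
\omega_\psi(\mbf{z},m,k)\defn\sum_{\mbf{y}}\psi(\mbf{y}|\mbf{z})\,\varphi(\mcf{M}\setminus\{m\}|\mbf{y},k).
\]
We abbreviate the RV $\omega_\psi(\mbf{Z},M,K)$ to $\Omega_\psi$.

\begin{define}\label{def:ta}
For $r,\alpha,\kappa\geq0$, a code of blocklength $n$ is an $(r,\alpha,\kappa,\delta,n)$-\emph{typical authentication} (TA) code if $|\mcf{M}|\geq2^{nr}$, $|\mcf{K}|\leq2^{n\kappa}$, the probability of message error $1-\EE[\varphi(M|\mbf{Y},K)]$ is at most $\delta$, and
\begin{equation}\label{eq:ta}
\Pr\left(\Omega_\psi>2^{-n\alpha}\right)\leq\delta\qquad\text{for every attack }\psi.
\end{equation}
\end{define}

\begin{remark}
Condition~\eqref{eq:ta} says that the supremum in~\cite[Definition~1]{GPYB} is at least $\alpha$. The inequality displayed there is printed in the opposite direction, but~\eqref{eq:ta} is the condition described in the accompanying text and used in the proofs.
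\end{remark}

\begin{define}
The \emph{typical authentication capacity region} $\CTA$ consists of the triples $(r,\alpha,\kappa)$ with $r>0$ for which there are $(r_n,\alpha_n,\kappa_n,\delta_n,n)$-TA codes with $(r_n,\alpha_n,\kappa_n,\delta_n)\to(r,\alpha,\kappa,0)$.
\end{define}

\section{Background}\label{sec:back}

This section credits the ideas that we borrow. The proofs take from it only Definition~\ref{def:base} and inequality~\eqref{eq:dpi}.

\subsection{Lai's strategy}

In~\cite{Lai}, Alice sends the key itself as a confidential message, and Bob compares it with his own copy. Each key bit then halves the forgery probability, for as long as the channel can hide the key. As in~\cite{GPYB}, we treat one part of the key in this way.

\subsection{Simmons' strategy and polynomial tags}

Without any secrecy from the channel, halving the forgery probability costs two key bits~\cite{Simmons}. This cost is met, up to lower order terms, by the construction of Wegman and Carter~\cite{WC}, which appends a hash of the message masked by a one-time pad. We use the polynomial hash of~\cite{denBoer,BJKS,Taylor} on the remaining part of the key.

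\subsection{Broadcast channel with confidential communications}

The codes of Csisz\'ar and K\"orner~\cite{CK78} carry a cloud index $J$, an index $L$ within the cloud, and a confidential index $S$. We use the same superposition structure, but ask for much less secrecy.

\begin{define}\label{def:base}
Consider a stochastic encoder from $\mcf{J}\times\mcf{L}\times\mcf{S}$ to $\mcf{X}^n$ and a function $d:\mcf{Y}^n\to\mcf{J}\times\mcf{L}\times\mcf{S}$. Let a uniform index $(J,L,S)$ be sent, and let $p(\mbf{z}|j,s)$ be the resulting distribution of $\mbf{Z}$ given $(J,S)=(j,s)$. The pair is an $(\epsilon,\Gamma)$-\emph{base code} if, for some distributions $q_j$ on $\mcf{Z}^n$,
\[
\Pr\big(d(\mbf{Y})\neq(J,L,S)\big)\leq\epsilon
\qquad\text{and}\qquad
\Pr\big(p(\mbf{Z}|J,S)>\Gamma\,q_J(\mbf{Z})\big)\leq\epsilon.
\]
\end{define}

Comparing Gr\'ima's output distribution with a fixed reference is the resolvability approach to secrecy~\cite{Hayashi,BL,WO}. One-sided comparisons with a large factor $\Gamma$ are studied in~\cite{LCV}. Our analysis uses the device, familiar from that literature, of separating the transmitted codeword from the others. For reliability we use threshold decoding~\cite{Shannon}.

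\subsection{Authentication as hypothesis testing}

Let $P$ and $Q$ be distributions, and let $\theta$ be a function with values in $[0,1]$, regarded as a randomized test. If $\EE_P[\theta]\geq a$ and $\EE_Q[\theta]\leq b$, where $0<b\leq1$, then
\begin{equation}\label{eq:dpi}
\DD(P\|Q)\geq a\log\frac1b-1.
\end{equation}
This follows from the data processing inequality, since the relative entropy between Bernoulli distributions with means $u$ and $v$ is at least $u\log(1/v)-1$. Maurer~\cite{Maurer} applied this principle with Bob's decoder as the test, against an adversary who draws a forgery from the conditional distribution of a genuine transmission. Our converse adapts that argument to condition~\eqref{eq:ta}.

\section{Main Contributions}\label{sec:main}

The capacity theorem follows from three lemmas, two for the direct part and one for the converse. For RVs $W\markov U\markov X\markov(Y,Z)$, where $Y$ and $Z$ are the outputs of the given channels, write
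\[
c\defn\II(Y;U,W)=\II(Y;U),\qquad c_Y\defn\II(Y;U|W),\qquad c_Z\defn\II(Z;U|W).
\]
Note that $c\geq c_Y$. The first lemma provides the channel code. We back off from $n$ to $N\defn n-n^{3/4}$, so that boundary points of the region need no separate treatment.

\begin{lemma}\label{lem:base}
Fix $W\markov U\markov X\markov(Y,Z)$ with $c>0$. Suppose that, for each large $n$, the index sets satisfy
\begin{equation}\label{eq:sizes}
|\mcf{J}||\mcf{L}||\mcf{S}|\leq2^{Nc+1},\qquad|\mcf{L}||\mcf{S}|\leq2^{Nc_Y},\qquad|\mcf{L}|\geq2^{Nc_Z-1}.
\end{equation}
Then there are $(\epsilon_n,\Gamma_n)$-base codes on these sets with $\epsilon_n\to0$ and $\log\Gamma_n=o(n)$.
\end{lemma}
\noindent The proof is in Appendix~\ref{app:base}.

The second lemma turns any base code into an authentication code. A forger must guess both the confidential index and the tag of a new message, and the two probabilities multiply.

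\begin{lemma}\label{lem:tag}
Let $\FF$ be a finite field and $\mu$ a positive integer. Given an $(\epsilon,\Gamma)$-base code with $|\mcf{J}||\mcf{L}|=2^\mu|\FF|$, there is a code of the same blocklength $n$ with $2^\mu$ messages, $|\mcf{S}||\FF|^2$ keys, probability of message error at most $\epsilon$, and
\[
\Pr\left(\Omega_\psi>\frac{n\mu\Gamma}{|\mcf{S}||\FF|}\right)\leq\epsilon+\frac1n\qquad\text{for every attack }\psi.
\]
\end{lemma}
\noindent The proof is in Appendix~\ref{app:tag}.

For the converse, Gr\'ima imitates a second transmission made with the same key. This gives an explicit form of~\cite[Lemma~13]{GPYB}.

\begin{lemma}\label{lem:conv}
Every $(r,\alpha,\kappa,\delta,n)$-TA code satisfies
\[
\left(1-2\delta-|\mcf{M}|^{-1}\right)n\alpha\leq1+\min\big(\II(\mbf{Y};K),\,\HH(K|\mbf{Z})\big).
\]
\end{lemma}
\noindent The proof is in Appendix~\ref{app:conv}.

Together the lemmas give the main theorem of~\cite{GPYB}.

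\begin{theorem}[{\cite[Theorem~14]{GPYB}}]\label{thm:main}
The region $\CTA$ is the set of $(r,\alpha,\kappa)$, with $r>0$ and $\alpha,\kappa\geq0$, such that
\begin{align}
r+\alpha&\leq\II(Y;U,W),\label{eq:r1}\\
2\alpha-\kappa&\leq\II(Y;U|W)-\II(Z;U|W),\label{eq:r2}\\
\alpha-\kappa&\leq0\label{eq:r3}
\end{align}
for some $W\markov U\markov X\markov(Y,Z)$. One may require $|\mcf{W}|\leq|\mcf{X}|+1$ and $|\mcf{U}|\leq|\mcf{X}|^2+|\mcf{X}|+1$.
\end{theorem}
\noindent The proof is in Appendix~\ref{app:main}.

Adding letters of probability zero gives the sizes $|\mcf{W}|=|\mcf{X}|+2$ and $|\mcf{U}|=(|\mcf{X}|+2)(|\mcf{X}|+1)$ stated in~\cite{GPYB}.

\section{Examples}\label{sec:ex}

Let Bob's channel be noiseless and binary, and let Gr\'ima's channel erase each bit with probability $\lambda$. Then $c\leq1$ and $c_Y-c_Z=\lambda\,\II(X;U|W)\leq\lambda$. Both bounds are attained by taking $U=X$ uniform and $W$ constant. The region is therefore
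\[
r+\alpha\leq1,\qquad2\alpha-\kappa\leq\lambda,\qquad\alpha\leq\kappa.
\]
For $\lambda=0.2$, consider the point $(r,\alpha,\kappa)=(0.7,0.3,0.4)$. Our code sends about $0.7n$ message bits, $0.1n$ tag bits, and $0.2n$ confidential key bits. The tag consumes the other $0.2n$ key bits. At $\lambda=0$ only the tag is used, and Simmons' bound $\alpha\leq\kappa/2$ reappears.

\appendices

\section{Proof of Lemma~\ref{lem:base}}\label{app:base}

\begin{IEEEproof}
Put $\gamma\defn n^{2/3}$.

\subsection{Code construction}

Draw the sequences $\mbf{W}(j)$ independently from $\mbf{p}_W$. Given these, draw the codewords $\mbf{U}(j,l,s)$ independently from $\mbf{p}_{U|W}(\cdot|\mbf{W}(j))$. To send $(j,l,s)$, the encoder passes $\mbf{U}(j,l,s)$ through $\mbf{p}_{X|U}$. Say that $(j,l,s)$ \emph{fits} $\mbf{y}$ if both
\begin{align}
\mbf{p}_{Y|U}(\mbf{y}|\mbf{U}(j,l,s))&\geq2^{nc-\gamma}\,\mbf{p}_Y(\mbf{y}),\label{eq:fit1}\\
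\mbf{p}_{Y|U}(\mbf{y}|\mbf{U}(j,l,s))&\geq2^{nc_Y-\gamma}\,\mbf{p}_{Y|W}(\mbf{y}|\mbf{W}(j)).\label{eq:fit2}
\end{align}
Let $d(\mbf{y})$ be the first index that fits $\mbf{y}$, or a fixed index if none does. Let $q_j\defn\mbf{p}_{Z|W}(\cdot|\mbf{W}(j))$.

Fix the transmitted index $(j,l,s)$, and take probabilities over both the codebook and the transmission. The tuple $(\mbf{W}(j),\mbf{U}(j,l,s),\mbf{Y},\mbf{Z})$ consists of $n$ independent copies of $(W,U,Y,Z)$. Given this tuple, any other codeword $\mbf{U}'$ has distribution $\mbf{p}_U$ if its cloud index differs from $j$, and distribution $\mbf{p}_{U|W}(\cdot|\mbf{W}(j))$ otherwise.

\subsection{Message error analysis}

At the transmitted index, the logarithms of the likelihood ratios in~\eqref{eq:fit1} and~\eqref{eq:fit2} are i.i.d.\ sums with means $nc$ and $nc_Y$. By Chebyshev's inequality, this index fits $\mbf{Y}$ with probability $1-O(n/\gamma^2)=1-o(1)$.

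For any other codeword, $\mbf{p}_{Y|U}(\mbf{Y}|\mbf{U}')$ has conditional mean $\mbf{p}_Y(\mbf{Y})$ outside cloud $j$, and $\mbf{p}_{Y|W}(\mbf{Y}|\mbf{W}(j))$ inside it. Apply Markov's inequality to~\eqref{eq:fit1} in the first case and to~\eqref{eq:fit2} in the second. By~\eqref{eq:sizes}, some wrong index fits with probability at most
\[
2^{Nc+1}\,2^{-nc+\gamma}+\left(2^{Nc_Y}-1\right)2^{-nc_Y+\gamma}.
\]
Since $n-N=n^{3/4}$ and $c>0$, the first term tends to zero. So does the second if $c_Y>0$, and it equals zero if $c_Y=0$.

\subsection{Likelihood ratio analysis}

For each codebook,
\[
\frac{p(\mbf{Z}|j,s)}{q_j(\mbf{Z})}=\frac1{|\mcf{L}|}\sum_{l'\in\mcf{L}}\frac{\mbf{p}_{Z|U}(\mbf{Z}|\mbf{U}(j,l',s))}{\mbf{p}_{Z|W}(\mbf{Z}|\mbf{W}(j))}.
\]
By Chebyshev's inequality, the summand with $l'=l$ is at most $2^{nc_Z+\gamma}$ with probability $1-o(1)$. Every other summand has conditional mean $1$. After division by $|\mcf{L}|$, those summands together exceed $n$ with probability at most $1/n$, by Markov's inequality. Using~\eqref{eq:sizes}, the ratio is thus at most
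\[
\Gamma_n\defn2^{n^{3/4}c_Z+\gamma+1}+n=2^{o(n)}
\]
with probability $1-o(1)$.

These estimates do not depend on $(j,l,s)$. Hence the sum of the two probabilities in Definition~\ref{def:base}, averaged over codebooks, tends to zero. For each $n$, choose a codebook for which the sum is at most its average.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:tag}}\label{app:tag}

\begin{IEEEproof}
Let $\mcf{M}=\{0,1\}^\mu\subseteq\FF^\mu$, and identify $\mcf{M}\times\FF$ with $\mcf{J}\times\mcf{L}$ by any bijection. The key is $K=(S,A,B)$, uniform on $\mcf{S}\times\FF\times\FF$. Alice computes the tag
\[
T\defn B+\sum_{i=1}^\mu M_iA^i
\]
and sends $(M,T,S)$ with the base code. Bob computes $(\hat m,\hat t,\hat s)=d(\mbf{y})$. He outputs $\hat m$ if $\hat s=S$ and $\hat t=B+\sum_i\hat m_iA^i$, and he rejects otherwise.

The pad $B$ makes $(M,T,S,A)$ uniform. So the base code receives a uniform index, and the probability of message error is at most $\epsilon$. Moreover, $A$ is uniform and independent of $(M,T,S,\mbf{Z})$, since the base code sees only $(M,T,S)$.

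Let $\mcf{D}_s$ be the set of $\mbf{y}$ for which $\hat s=s$. These sets partition $\mcf{Y}^n$. A forgery $\mbf{y}$ succeeds only if $\mbf{y}\in\mcf{D}_S$, $\hat m\neq M$, and
\[
\sum_{i=1}^\mu(\hat m_i-M_i)A^i=\hat t-T.
\]
When $\hat m\neq M$, the left side is a nonconstant polynomial in $A$ of degree at most $\mu$, so at most $\mu$ values of $A$ solve the equation. Therefore, for every attack,
\[
\EE\left[\Omega_\psi\,\middle|\,M,T,S,\mbf{Z}\right]\leq\frac{\mu}{|\FF|}\,\psi(\mcf{D}_S|\mbf{Z}).
\]

Let $\mcf{G}$ be the event $p(\mbf{Z}|J,S)\leq\Gamma q_J(\mbf{Z})$. It is determined by $(M,T,S,\mbf{Z})$, and so
\[
\EE\left[\Omega_\psi\idc{\mcf{G}}\right]
\leq\frac{\mu}{|\FF|}\sum_{j,s,\mbf{z}}\frac{\Gamma q_j(\mbf{z})}{|\mcf{J}||\mcf{S}|}\,\psi(\mcf{D}_s|\mbf{z})
=\frac{\mu\Gamma}{|\mcf{S}||\FF|},
\]
where the equality follows by summing first over $s$. Markov's inequality and $\Pr(\mcf{G})\geq1-\epsilon$ complete the proof.
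\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}

\begin{IEEEproof}
Let $(M',\mbf{Y}')$ be the message and Bob's observation in a second, imaginary transmission with the same key. That is, given $K$, the pair $(M',\mbf{Y}')$ is distributed as $(M,\mbf{Y})$ and is independent of $(M,\mbf{Z})$. In particular, $M'$ is uniform and independent of $M$. Consider the attack
\[
\psi(\mbf{y}|\mbf{z})\defn\Pr(\mbf{Y}'=\mbf{y}\,|\,\mbf{Z}=\mbf{z}).
\]
Let $P$ be the distribution of $(\mbf{Z},M,K,\mbf{Y}')$, and let $Q(\mbf{z},m,k,\mbf{y})\defn p(\mbf{z},m,k)\psi(\mbf{y}|\mbf{z})$. Define the test
\[
\theta(\mbf{z},m,k,\mbf{y})\defn\idc{\omega_\psi(\mbf{z},m,k)\leq2^{-n\alpha}}\,\varphi(\mcf{M}\setminus\{m\}|\mbf{y},k).
\]

Under $Q$, the definition of $\omega_\psi$ gives
\[
\EE_Q[\theta]=\EE\left[\Omega_\psi\idc{\Omega_\psi\leq2^{-n\alpha}}\right]\leq2^{-n\alpha}.
\]
Under $P$, the test accepts whenever $\Omega_\psi\leq2^{-n\alpha}$, Bob decodes $\mbf{Y}'$ to $M'$, and $M'\neq M$. These three events fail with probabilities at most $\delta$, $\delta$, and $|\mcf{M}|^{-1}$. So by~\eqref{eq:dpi},
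\[
\left(1-2\delta-|\mcf{M}|^{-1}\right)n\alpha-1\leq\DD(P\|Q)=\HH(\mbf{Y}'|\mbf{Z})-\HH(\mbf{Y}'|K).
\]
The right side is at most $\HH(\mbf{Y}')-\HH(\mbf{Y}'|K)=\II(\mbf{Y};K)$. Since $\mbf{Y}'\markov K\markov\mbf{Z}$, it also equals $\II(\mbf{Y}';K|\mbf{Z})$, which is at most $\HH(K|\mbf{Z})$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{IEEEproof}

\subsection{Direct part}

Suppose that \eqref{eq:r1}--\eqref{eq:r3} hold, so that $c\geq r>0$. We may assume $c_Y\geq c_Z$, since otherwise replacing $W$ by $U$ preserves $c$ and raises $c_Y-c_Z$ to zero. We may also increase $r$ until $r+\alpha=c$, since Definition~\ref{def:ta} only bounds $|\mcf{M}|$ from below. Split $\alpha$ into a confidential part and a tag part,
\[
\sigma\defn\max(2\alpha-\kappa,0),\qquad\beta\defn\alpha-\sigma.
\]
Then $\beta\geq0$ by~\eqref{eq:r3}, and $\sigma+2\beta=2\alpha-\sigma\leq\kappa$. By~\eqref{eq:r2} we have $\sigma+c_Z\leq c_Y$, and hence $r+\beta=c-\sigma\geq c_Z$. For large $n$, take
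\[
\mu=\lfloor Nr\rfloor,\qquad|\FF|=2^{\lfloor N\beta\rfloor+1},\qquad|\mcf{S}|=2^{\lfloor N\sigma\rfloor},\qquad|\mcf{L}|=2^{\lfloor Nc_Z\rfloor},\qquad|\mcf{J}|=\frac{2^\mu|\FF|}{|\mcf{L}|}.
\]
The last quantity is an integer, because $\mu+\log|\FF|$ is an integer greater than $Nc_Z-1$. These sizes satisfy~\eqref{eq:sizes}.

Lemmas~\ref{lem:base} and~\ref{lem:tag} now give codes with $nr-o(n)$ message bits, at most $n\kappa+2$ key bits, and vanishing probability of message error. For every attack, except with probability $\epsilon_n+1/n$,
\[
\Omega_\psi\leq\frac{n\mu\Gamma_n}{|\mcf{S}||\FF|}=2^{-n\alpha+o(n)}.
\]
Thus $(r,\alpha,\kappa)\in\CTA$.

\subsection{Converse}

Take a sequence of codes achieving $(r,\alpha,\kappa)$. Since $r>0$, we have $|\mcf{M}|\to\infty$, and Lemma~\ref{lem:conv} gives
\begin{equation}\label{eq:two}
n\alpha\leq\II(\mbf{Y};K)+o(n),\qquad n\alpha\leq\HH(K|\mbf{Z})+o(n).
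\end{equation}
As $\HH(K)\leq n\kappa+o(n)$, the second bound proves~\eqref{eq:r3}. Fano's inequality gives $(1-\delta_n)\log|\mcf{M}|\leq\II(\mbf{Y};M|K)+1$. Hence $\log|\mcf{M}|=O(n)$ and $\log|\mcf{M}|\leq\II(\mbf{Y};M|K)+o(n)$. So both $nr$ and $\II(\mbf{Z};M|K)$ are at most $\II(\mbf{Y};M|K)+o(n)$. Combining this with~\eqref{eq:two},
\begin{align}
n(r+\alpha)&\leq\II(\mbf{Y};M,K)+o(n),\label{eq:m1}\\
n(2\alpha-\kappa)&\leq\II(\mbf{Y};K)+\HH(K|\mbf{Z})-\HH(K)+o(n)\notag\\
&=\II(\mbf{Y};K)-\II(\mbf{Z};K)+o(n)\notag\\
&\leq\II(\mbf{Y};M,K)-\II(\mbf{Z};M,K)+o(n).\label{eq:m2}
\end{align}

To pass to single letters, put $W_i\defn(Y_1^{i-1},Z_{i+1}^n)$. The chain rule and a telescoping sum give
\begin{align*}
\II(\mbf{Y};M,K)&=\sum_{i=1}^n\II(Y_i;M,K|Y_1^{i-1})\leq\sum_{i=1}^n\II(Y_i;M,K,W_i),\\
\II(\mbf{Y};M,K)-\II(\mbf{Z};M,K)&=\sum_{i=1}^n\big[\II(Y_i,W_i;M,K)-\II(Z_i,W_i;M,K)\big]\\
&=\sum_{i=1}^n\big[\II(Y_i;M,K|W_i)-\II(Z_i;M,K|W_i)\big].
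\end{align*}
Let $V$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set $W=(V,W_V)$, $U=(M,K,W)$, and $(X,Y,Z)=(X_V,Y_V,Z_V)$. Because the channels are memoryless, $W\markov U\markov X\markov(Y,Z)$, with the given transition probabilities. Inequalities~\eqref{eq:m1} and~\eqref{eq:m2} now yield
\[
r+\alpha\leq c+o(1),\qquad2\alpha-\kappa\leq c_Y-c_Z+o(1).
\]
By the next subsection, for each $n$ the alphabets can be reduced to the stated sizes without changing $c$ or decreasing $c_Y-c_Z$. The pairs $(p_{W,U},p_{X|U})$ then lie in a compact set on which $c$, $c_Y$, and $c_Z$ are continuous. A subsequential limit satisfies~\eqref{eq:r1} and~\eqref{eq:r2}.

\subsection{Auxiliary random variable cardinalities}

Suppose that the nonnegative solutions of $h$ linear equations form a nonempty bounded set. A linear function attains its maximum over this set at a vertex, and a vertex has at most $h$ nonzero coordinates. We apply this fact twice, using
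\[
c=\HH(Y)-\HH(Y|U),\qquad c_Y-c_Z=\HH(Y|W)-\HH(Z|W)-\HH(Y|U)+\HH(Z|U).
\]

First vary $p_W$, with $p_{U|W}$ and $p_{X|U}$ fixed. The quantities $p_X$, $\HH(Y|U)$, and $c_Y-c_Z$ are linear in $p_W$. Maximize the third while preserving the first two. This imposes $|\mcf{X}|+1$ equations, which force $p_W$ to sum to one and preserve $c$. So we may take $|\mcf{W}|\leq|\mcf{X}|+1$.

Next vary $p_U$, with $p_{W|U}$ and $p_{X|U}$ fixed. The quantities $p_{W,X}$, $\HH(Y|U)$, and $\HH(Z|U)$ are linear in $p_U$. Again maximize the third while preserving the first two. This preserves $c$, does not decrease $c_Y-c_Z$, and leaves $|\mcf{U}|\leq|\mcf{W}||\mcf{X}|+1\leq|\mcf{X}|^2+|\mcf{X}|+1$. Both steps keep the Markov chain.
\end{IEEEproof}

\end{document}
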